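\documentclass[12pt]{amsart}
\usepackage[textwidth=410pt,marginratio=1:1]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand\C{\mathbb C}
\newcommand\Q{\mathbb Q}
\newcommand\Z{\mathbb Z}
\newcommand\TT{\mathbb T}
\renewcommand\O{\mathcal O}
\newcommand\cA{\mathcal A}
\newcommand\cB{\mathcal B}
\newcommand\cF{\mathcal F}
\newcommand\cH{\mathcal H}
\newcommand\cP{\mathcal P}
\newcommand\cS{\mathcal S}
\newcommand\fS{\mathfrak S}
\newcommand\sfR{\mathsf R}
\newcommand\sfq{\mathsf q}
\newcommand\sft{\mathsf t}
\newcommand\bx{\mathbf x}
\newcommand\by{\mathbf y}
\newcommand\To{\longrightarrow}
\DeclareMathOperator\Hilb{Hilb}
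\DeclareMathOperator\Sym{Sym}
\DeclareMathOperator\Hom{Hom}
\DeclareMathOperator\Ext{Ext}
\DeclareMathOperator\Aut{Aut}
\DeclareMathOperator\Spec{Spec}
\DeclareMathOperator\MF{MF}
\DeclareMathOperator\Cl{Cl}
\DeclareMathOperator\tr{tr}
\DeclareMathOperator\ch{ch}
\DeclareMathOperator\supp{supp}

\begin{document}
\title[Local surfaces and the spin McKay correspondence]{Stable pairs on local surfaces and the spin McKay correspondence}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $S$ be a surface with a smooth canonical curve. Kool and Thomas localised the stable pair theory of $K_S$ to thickenings of this curve indexed by strict partitions. Strict partitions also index the spin representations which govern the Gromov-Witten theory of $S$.

We explain the coincidence. The derived category of spin representations of the symmetric group is equivalent to the category of matrix factorisations of $\tr x^2$ on the $\C^*$-fixed locus of $\Hilb^d\C^2$, and each irreducible representation goes to the thickening with the same name. This is the restriction of a McKay correspondence for the whole Hilbert scheme, under which irreducible representations become stable envelopes and torus fixed points become Macdonald polynomials at $\sft=-1$. Quantum multiplication by the divisor is diagonal in the basis of thickenings.
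\end{abstract}

\tableofcontents

\section{Introduction}

Fix a smooth complex projective surface $S$ and a holomorphic 2-form $\theta$ whose divisor is a smooth connected curve $C$ of genus $h$. The group $T=\C^*$ scales the fibres of the Calabi-Yau 3-fold $X=K_S$. Transverse to $C$ we use coordinates $x$ along $S$ and $y$ along the fibre, chosen so that the graph of $\theta$ is $y=x$.

Strict partitions $\lambda=(\lambda_0>\dots>\lambda_{\ell-1}>0)$ of $d$ enter curve counting in class $d[C]$ in two ways. Kool-Thomas \cite{KT} use $T$ and the vector field $x\partial_y$ to localise the stable pair theory of $X$ to the thickenings of $C$ with transverse ideal
\begin{equation}\label{ideal}
I_\lambda\ =\ \big(y^{\lambda_0},\ xy^{\lambda_1},\ \dots,\ x^{\ell-1}y^{\lambda_{\ell-1}},\ x^\ell\big),\qquad\lambda\text{ strict}.
\end{equation}
On the Gromov-Witten side, the invariants of $S$ are spin Hurwitz numbers \cite{LP}, which Gunningham \cite{Gun} writes in the form
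\begin{equation}\label{gun}
\sum_{\lambda\vdash d\text{ strict}}(-1)^{\chi(\O_S)\,\ell(\lambda)}\,d_\lambda^{\,2-2h}.
\end{equation}
Here $\lambda$ labels an irreducible supermodule $D^\lambda$ over the \emph{Sergeev algebra}
$$
\cS_d\ :=\ \Cl_d\rtimes\,\fS_d,
$$
where $\Cl_d$ is the Clifford algebra on odd anticommuting generators $c_1,\dots,c_d$ with $c_i^2=1$. These supermodules are the spin representations of the symmetric group $\fS_d$, and $d_\lambda$ is a normalisation of $\dim D^\lambda$.

Kool and Thomas found that the MNOP change of variables takes the contribution of the thickening $I_{(d)}$ to the term of $D^{(d)}$. They left open why such different uses of partitions should correspond. Our aim is to construct the correspondence.

The transverse model for stable pairs is $H:=\Hilb^d\C^2$, with $T$ scaling $y$. Up to a constant, $x\partial_y$ is the Hamiltonian vector field of the $T$-invariant function
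$$
W\colon H\To\C,\qquad W(I)\ =\ \tr\big(x^2\text{ on }\C[x,y]/I\big).
$$
The critical points of $W$ on the fixed locus $H^T$ are exactly the ideals \eqref{ideal}, and they are nondegenerate (Lemma \ref{crit}). So each carries a spinor matrix factorisation. Let $\cP$ be Haiman's Procesi bundle on $H$. It has actions of $\fS_d$ and of the coordinates $x_i,y_i$ of $(\C^2)^d$. Let $\cP_0$ be the $T$-invariant part of $\cP|_{H^T}$.

\begin{theorem}\label{main}
The functor
$$
\sfR(M)\ :=\ \Big((\cP_0\otimes M)^{\fS_d},\ \textstyle\sum_ix_ic_i\Big)
$$
is an equivalence $D^b(\cS_d)\to\MF(H^T,W)$. It takes $D^\lambda$ to a shift of the spinor factorisation of the critical point $I_\lambda$.
\end{theorem}

In particular $\sfR(D^\lambda)$ is contractible at every other thickening. The Hessian of $W$ at $I_\lambda$ has rank $\ell(\lambda)$, so the sign in \eqref{gun} records the parity of this rank. The proof does not use the classification of spin representations. It recovers it, together with their character formula (Corollary \ref{schur}).

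\begin{example}
For $d=3$ the fixed locus has three components $\C,\ \C^2,\ \C^3$, on which $W$ is
$$
3u^2,\qquad 2u_0^2+u_1^2,\qquad e_1^2-2e_2
$$
respectively. The first two give the supermodules $D^{(3)}$ and $D^{(2,1)}$, of dimensions $8$ and $4$. The third, belonging to $(1,1,1)$, has no critical point.
\end{example}

Theorem \ref{main} is deduced from a correspondence on the whole of $H$. Let
$$
\cA_d\ :=\ \big(\!\Cl_d\otimes\,\C[y_1,\dots,y_d]\big)\rtimes\fS_d,
$$
with the $y_i$ even of degree 1, and let $D^b(\cA_d)$ be the bounded derived category of finitely generated graded supermodules. We view $\cS_d$-supermodules as $\cA_d$-supermodules concentrated in degree 0.

\begin{theorem}\label{mckay}
The Procesi bundle defines an equivalence
$$
\Phi\colon D^b(\cA_d)\To\MF(H,W).
$$
\end{theorem}

The image of $D^\lambda$ can be described without mentioning $\cP$. Let $L_\mu\subset H$ be the locus where $y$ acts on $\C[x,y]/I$ nilpotently with Jordan type $\mu$. Set
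$$
L:=\bigcup_\mu L_\mu,\qquad L_{\le\lambda}:=\bigcup_{\mu\le\lambda}L_\mu,\qquad\eta_\mu:=\sum_i\binom{\mu_i+1}2,
$$
where $\le$ is the dominance order.

\begin{theorem}\label{window}
Up to shift and parity, the objects $\Phi(D^\lambda)$ are precisely the indecomposable $E\in\MF(H,W)$ such that
\begin{itemize}
\item $E$ is supported on $L$, and
\item for every $\mu$, the cohomology of the fibre of $E$ at $I_\mu$ has $y$-degrees in $[0,\eta_\mu]$.
\end{itemize}
The object $\Phi(D^\lambda)$ is supported on $L_{\le\lambda}$, and each of the extreme degrees $0$ and $\eta_\mu$ occurs if and only if $\mu=\lambda$.
\end{theorem}

Thus $D^\lambda$ is a categorical stable envelope of the thickening $I_\lambda$. In the other direction, the point $I_\lambda$ itself defines a complex $K_\lambda:=\Phi^{-1}(\O_{I_\lambda})$.

\begin{theorem}\label{macd}
The complex $K_\lambda$ is nonzero if and only if $\lambda$ is strict. Its cohomology has finite length, with composition factors $D^\mu$ for $\mu\le\lambda$. There are no Exts between $K_\lambda$ and $K_\mu$ for $\lambda\ne\mu$, and
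$$
\sum_{i,j}(-1)^i\,\sfq^{-j}\ch H^i(K_\lambda)_j\ =\ (-1)^{n(\lambda)}J_\lambda(\sfq,-1).
$$
Here $J_\lambda(\sfq,\sft)$ is the integral Macdonald polynomial and $n(\lambda)=\sum i\lambda_i$.
\end{theorem}

Finally, the MNOP correspondence passes from one theory to the other by varying the quantum parameter $q$, so we would like to follow $\lambda$ as $q$ varies. The cohomological state space of $(H,W)$ is $\cH:=H^*_T(H,W^{-1}(1))$, a module over $H^*(BT)=\Q[t]$. Quantum multiplication by the first Chern class $\mathsf D$ of the tautological bundle acts on it (Section \ref{quantum}). Write $Q=-q$.

\begin{theorem}\label{qh}
The module $\cH$ is free on classes $v_\lambda$ of degree $2d-\ell(\lambda)$, for $\lambda\vdash d$ strict, where $v_\lambda$ comes from the twisted sector of cycle type $\lambda$ in $[\Sym^d\C^2]$. The class $v_\lambda$ restricts to zero on every component of $H^T$ except the one containing $I_\lambda$, and
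\begin{equation}\label{eigen}
\mathsf D\star v_\lambda\ =\ \frac t2\left(\sum_i\lambda_i^2\,\frac{Q^{\lambda_i}+1}{Q^{\lambda_i}-1}\ -\ d\,\frac{Q+1}{Q-1}\right)v_\lambda.
\end{equation}
\end{theorem}

For $\lambda=(d)$ the first term of \eqref{eigen}, multiplied by $C\cdot D$, is the factor by which the insertion $\tau_1(D)$ multiplies the vertical series of \cite{KT}.

\begin{remark}
These theorems concern the transverse model $(H,W)$. We do not prove the MNOP correspondence for $X$, nor do we evaluate the stable pair integrals of the nonvertical thickenings.
\end{remark}

\noindent\textbf{Relations to older work.} Theorem \ref{mckay} is assembled from the McKay correspondence of Bridgeland-King-Reid and Haiman \cite{BKR,Ha1,Ha2} and the relation between quadrics and Clifford algebras \cite{BEH}. That derived equivalences survive the addition of a potential is due to Baranovsky-Pecharich and Hirano \cite{BP,Hir}. Our contribution is to identify the objects on the two sides.

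The closest precedent for Theorem \ref{main} is the work of Ciubotaru and Ciubotaru-He \cite{Ciu,CH}, who obtain spin characters of Weyl groups from Springer theory and Dirac operators. The homological structure of Springer modules was found by Kato \cite{Kato} and Polishchuk-Van den Bergh \cite{PVdB}, whose semiorthogonal decomposition suggests another route to Theorem \ref{main}. The conditions in Theorem \ref{window} are modelled on those of Maulik-Okounkov \cite{MO} and Halpern-Leistner \cite{HL}. Quantum multiplication and stable envelopes in the presence of a potential are developed in general in \cite{CZ,COZZ}. Theorem \ref{qh} relies on the formula of Okounkov-Pandharipande \cite{OP}. \medskip

\noindent\textbf{Plan.} Section \ref{potential} describes $W$ on $H^T$ and the cells $L_\mu$. Section \ref{mf} recalls matrix factorisations, and Section \ref{procesi} proves Theorem \ref{mckay}. In Section \ref{irreps} we establish two opposite triangularity properties of $\Phi$; together they give Theorems \ref{main} and \ref{window}. Sections \ref{points} and \ref{quantum} prove Theorems \ref{macd} and \ref{qh}. \medskip

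\noindent\textbf{Notation.} The torus $\TT=\C^*\times T$ scales $x$ and $y$. We call the two resulting gradings the $x$-degree and the $y$-degree, so $W$ has bidegree $(2,0)$. Formula \eqref{ideal} defines $I_\mu$ for every partition $\mu$. We write $V_\nu$ for the irreducible representation of $\fS_d$ labelled by $\nu$, with $V_{(d)}$ trivial, and $\ch$ for the Frobenius characteristic, ignoring parity. The \emph{types} of a representation are the $\nu$ for which it contains $V_\nu$. Morphisms of supermodules are even. We abbreviate $\bx=(x_1,\dots,x_d)$ and $M[\bx]=M\otimes\C[\bx]$, and similarly for $\by$.

\section{The potential}\label{potential}

A $T$-fixed ideal has the form $(f_0,\,f_1y,\,f_2y^2,\dots)$, where the $f_k\in\C[x]$ are monic and $f_k$ divides $f_{k-1}$. Let $Z_\mu$ be the locus where $\deg(f_{k-1}/f_k)$ is the number $m_k$ of parts of $\mu$ equal to $k$. Then
$$
H^T=\bigsqcup_{\mu\vdash d}Z_\mu,\qquad Z_\mu\ \cong\ \prod_k\Sym^{m_k}\C\ \cong\ \C^{\ell(\mu)},
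$$
and scaling $x$ contracts $Z_\mu$ to its origin $I_\mu$.

\begin{lemma}\label{crit}
If $\mu$ is not strict then $W|_{Z_\mu}$ is one of a system of coordinates on $Z_\mu$. If $\mu$ is strict then $W|_{Z_\mu}$ is a nondegenerate quadratic form in coordinates of $x$-degree $1$, and $I_\mu$ is a critical point of $W$ on $H$.
\end{lemma}

\begin{proof}
Use as coordinates the elementary symmetric functions $e_{k,j}$ of the roots of $f_{k-1}/f_k$. Each such root is an eigenvalue of $x$ with multiplicity $k$, so
$$
W|_{Z_\mu}\ =\ \sum_kk\,\big(e_{k,1}^2-2e_{k,2}\big),
$$
where $e_{k,j}=0$ for $j>m_k$. This gives the claims about $Z_\mu$. Since $W$ is $T$-invariant, $dW$ vanishes on the normal directions to $H^T$, which gives the last claim.
\end{proof}

\begin{lemma}\label{cells}
\begin{enumerate}
\item $L_\mu$ is a smooth irreducible affine variety of dimension $d$. Its functions have $y$-degrees $\le0$, and those of degree $0$ restrict isomorphically to $Z_\mu$.
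\item The closure of every $\TT$-orbit in $L_\mu$ contains $I_\mu$.
\item $L_{\le\lambda}$ is closed in $H$.
\end{enumerate}
\end{lemma}

\begin{proof}
Flow by $T$ in the direction which pushes points away from the line $y=0$. A subscheme has a limit if and only if it is supported on this line. The limit is the associated graded of $\C[x,y]/I$ for the $y$-adic filtration, which lies in $Z_\mu$ if and only if $y$ has Jordan type $\mu$. So $L_\mu$ is the Bia{\l}ynicki-Birula cell \cite{BB} of $Z_\mu$, and is an affine bundle over it. This gives (2) and all of (1) except the dimension.

The points of $L_\mu$ with $\ell(\mu)$ distinct support points form a dense open set. They are the disjoint unions of subschemes
\begin{equation}\label{generic}
\big(x-g_i(y),\ y^{\mu_i}\big),\qquad\deg g_i<\mu_i,
\end{equation}
so $\dim L_\mu=\sum\mu_i=d$. Finally (3) is the semicontinuity of Jordan type.
\end{proof}

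\section{Matrix factorisations}\label{mf}

Let $U$ be a smooth quasi-projective $\TT$-variety with a nonzero function $W$ of bidegree $(2,0)$. A \emph{factorisation} is a $\TT$-equivariant $\Z/2$-graded coherent sheaf $E$ with an odd endomorphism $\partial$ of bidegree $(1,0)$ such that $\partial^2=W$. The triangulated category $\MF(U,W)$ is the quotient of their homotopy category by the totalisations of short exact sequences. The shift $[1]$ reverses parity and lowers $x$-degrees by one. We allow further equivariance under a finite group $G$, writing $\MF_G$. On $H^T$ we use only the $x$-grading.

We need three standard facts \cite{BFK,PV}.
\begin{enumerate}
\item[(F1)] Every object is isomorphic to a locally free one. For $E$ locally free, $\Hom(E,F[k])$ is the part of parity $k$ and bidegree $(k,0)$ in the \v Cech hypercohomology of the complex $\mathcal Hom(E,F)$.
\item[(F2)] The \emph{support} of a locally free $E$ is the set of points near which it is not contractible. It is a closed $\TT$-invariant subset of the critical locus. A point $p\in W^{-1}(0)$ lies in it if and only if the \emph{fibre} $(E|_p,\partial)$ has nonzero cohomology.
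\item[(F3)] $\MF(U,W)$ is the quotient of the equivariant bounded derived category of $W^{-1}(0)$ by the perfect complexes.
\end{enumerate}

Let $G$ act orthogonally on $\C^n$, with coordinates $x_i$, and linearly on a polynomial ring $R$ with generators of bidegree $(0,1)$. Set $\cA=(\Cl_n\otimes R)\rtimes G$. A graded $\cA$-supermodule $M$ defines a factorisation
$$
\Psi(M)\ :=\ \Big(M\otimes\C[x_1,\dots,x_n],\ \textstyle\sum_ix_ic_i\Big)
$$
of $\sum x_i^2$. We extend $\Psi$ to complexes by totalising. The following is a graded equivariant form of \cite{BEH}.

\begin{lemma}\label{clifford}
$\Psi\colon D^b(\cA)\to\MF_G\big(\C^n\times\Spec R,\ \sum x_i^2\big)$ is an equivalence.
\end{lemma}

\begin{proof}
For $n=1$ the factorisation $\Psi(\Cl_1)$ is $x\cdot x$. The cohomology of its endomorphism complex is 2-dimensional, lies in $x$-degree 0, and is given by right multiplication by $\Cl_1$. Taking tensor powers, extending scalars to $R$ and taking $G$-invariants shows that $\Psi$ is fully faithful on projective supermodules, with no higher Exts. Since $\cA$ has finite global dimension, $\Psi$ is fully faithful.

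Let $E$ be a free factorisation. Differentiating $\partial^2=\sum x_i^2$ shows that each $x_i$ acts null-homotopically on $E$. So, ignoring $G$, the inclusion of $E$ into its tensor product with the Koszul complex of $x_1,\dots,x_n$ has a left inverse. Averaging makes this inverse equivariant. Hence $E$ is a summand of $E/(x_1,\dots,x_n)E$.

The latter is a bounded complex of $\Z/2$-graded $R\rtimes G$-modules, so it is built by cones from projective ones. For such a projective $P$, identify $\Cl_n$ with $\Lambda^*\C^n$ so that $c_i$ acts by contraction plus wedging. Then $\Psi(\Cl_n\otimes P)$ is the Koszul resolution of the factorisation $(P,0)$, so
\begin{equation}\label{koszul}
\Psi(\Cl_n\otimes\,P)\ \cong\ P.
\end{equation}
Thus $E$ is a summand of an object in the image of $\Psi$. As $D^b(\cA)$ is idempotent complete, $E$ is itself in the image.
\end{proof}

By taking resolutions, \eqref{koszul} holds for every finitely generated $P$. Lemmas \ref{crit} and \ref{clifford} give
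\begin{equation}\label{blocks}
\MF(Z_\mu,W)\ \cong\ \begin{cases}D^b(\Cl_{\ell(\mu)})&\mu\text{ strict},\\0&\text{otherwise}.\end{cases}
\end{equation}
A Clifford algebra is semisimple, with one irreducible supermodule up to parity. Its image under $\Psi$ is the \emph{spinor factorisation}.

\section{The Procesi bundle}\label{procesi}

We use the following theorems of Haiman \cite{Ha1,Ha2}, the last of which builds on \cite{BKR}. Let $\widetilde H$ be the reduced fibre product of $H$ and $(\C^2)^d$ over $\Sym^d\C^2$.
\begin{enumerate}
\item[(H1)] $\widetilde H$ is Gorenstein, and finite and flat over $H$. The pushdown of its structure sheaf is the vector bundle $\cP$.
\item[(H2)] The fibre $R_\mu$ of $\cP$ at $I_\mu$ is a bigraded Gorenstein quotient of $\C[\bx,\by]$. Its socle is the sign representation, in $y$-degree $\sum_i\binom{\mu_i}2$. Its Frobenius series is the modified Macdonald polynomial $\widetilde H_\mu(\sfq,\sft)$, where $\sfq$ records $y$-degree and $\sft$ records $x$-degree.
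\item[(H3)] $\cP$ is a tilting bundle with endomorphism algebra $\cB=\C[\bx,\by]\rtimes\fS_d$.
\end{enumerate}

\begin{proof}[Proof of Theorem \ref{mckay}]
The function $W$ acts on $\cP$ as the central element $\sum x_i^2\in\cB$, which is not a zero divisor. So $\cP$ restricts to a tilting bundle on $W^{-1}(0)$ with endomorphism algebra $\cB/W$. The resulting equivalence of bounded derived categories \cite{HVdB} is $\TT$-equivariant and preserves perfect complexes. By (F3), tensoring with $\cP$ over $\cB$ is an equivalence
$$
\MF_{\fS_d}\big((\C^2)^d,\ \textstyle\sum x_i^2\big)\To\MF(H,W),
$$
with inverse $R\Hom(\cP,\,\cdot\,)$. We define $\Phi$ to be its composition with the equivalence $\Psi$ of Lemma \ref{clifford}.
\end{proof}

We will need the sheaf $\overline\cP:=\cP/(y_1,\dots,y_d)$ and its isotypic pieces $\cF_\nu:=(\overline\cP\otimes V_\nu)^{\fS_d}$. Since $\cP|_{H^T}$ is generated as an algebra by $\bx$ and $\by$, it has $y$-degrees $\ge0$ and
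$$
\overline\cP|_{H^T}\ =\ \cP_0.
$$
Let $U_\nu\subset H$ be the complement of $\bigcup_{\mu<\nu}L_\mu$. It is open, and $L_\nu$ is closed in it.

\begin{lemma}\label{iso}
The sequence $y_1,\dots,y_d$ is regular on $\cP$. The sheaf $\cF_\nu$ is supported on $L_{\le\nu}$, and its restriction to $U_\nu$ is a line bundle on $L_\nu$.
\end{lemma}

\begin{proof}
The zero locus of $\by$ in $\widetilde H$ is finite over $L$, so has codimension $d$ by Lemma \ref{cells}. By (H1) the sequence is regular and $\overline\cP$ is Cohen-Macaulay of dimension $d$. So is its summand $\cF_\nu$, whose support is therefore a union of closures of cells $L_\mu$.

Near the point \eqref{generic}, $H$ is the product of the spaces of ideals $(x-g_i(y),\,p_i(y))$ with $p_i$ monic of degree $\mu_i$. The cover $\widetilde H$ is obtained by distributing the labels $1,\dots,d$ among the factors and then ordering the roots of each $p_i$. Setting the roots to zero leaves only the coordinates $g_i$. So near this point
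$$
\overline\cP\ \cong\ \O_{L_\mu}\otimes\C[\fS_d/\fS_\mu],
$$
where $\fS_\mu$ is the Young subgroup. Thus $\cF_\nu$ is generically an $\O_{L_\mu}$-module whose rank is the Kostka number $K_{\nu\mu}$. This vanishes unless $\mu\le\nu$, and is 1 when $\mu=\nu$.

Having no embedded points, $\cF_\nu|_{U_\nu}$ is killed by the ideal of $L_\nu$. It is then a maximal Cohen-Macaulay sheaf of rank 1 on a smooth variety, hence a line bundle.
\end{proof}

\section{Irreducible representations}\label{irreps}

\subsection{Two factorisations}
Let $M$ be a finite dimensional $\cS_d$-supermodule. It has the projective cover $M[\by]$ over $\cA_d$, and a Koszul resolution by $M[\by]\otimes\Lambda^*\C^d$ with $\Lambda^k$ in $y$-degree $k$. By Lemma \ref{iso},
\begin{equation}\label{two}
\Phi(M[\by])=(\cP\otimes M)^{\fS_d},\qquad\Phi(M)=(\overline\cP\otimes M)^{\fS_d}=\bigoplus_\nu\cF_\nu\otimes M_\nu,
\end{equation}
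where $M_\nu:=\Hom_{\fS_d}(V_\nu,M)$ and $\partial=\sum x_ic_i$ in both cases. The Koszul resolution shows that the fibre of $\Phi(M)$ at $I_\mu$ is
\begin{equation}\label{fibre}
\big(R_\mu\otimes\Lambda^*\C^d\otimes M\big)^{\fS_d}.
\end{equation}
By (H2) this has $y$-degrees in $[0,\eta_\mu]$. Its degree 0 part is the fibre of $\sfR(M)$ at $I_\mu$. So is the degree 0 part of the fibre of $\Phi(M[\by])$.

\begin{lemma}\label{top}
If no type of $M$ is $\ge\lambda$, then $\Phi(M)$ vanishes near $L_\lambda$ and $\sfR(M)$ vanishes on $Z_\lambda$. If $\lambda$ is a maximal type of $M$, then the fibre of $\sfR(M)$ at $I_\lambda$ has nonzero cohomology.
\end{lemma}

\begin{proof}
By Lemma \ref{iso} only the summands of \eqref{two} with $\nu\ge\lambda$ are nonzero near $L_\lambda$. This gives the first claim. For the second,
\begin{equation}\label{line}
\sfR(M)|_{Z_\lambda}\ =\ \cF_\lambda|_{Z_\lambda}\otimes M_\lambda
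\end{equation}
is a line bundle tensored with a nonzero vector space. So its fibre at $I_\lambda$ lies in a single $x$-degree. Since $\partial$ raises $x$-degree, it vanishes on this fibre.
\end{proof}

Now let $N\in D^b(\cA_d)$ have finite dimensional cohomology. Filter $N$ by the subcomplexes $N_{\ge k}$ of $y$-degree at least $k$. These are acyclic for $k\gg0$. The quotients $N_k$ are complexes over the semisimple algebra $\cS_d$, so are isomorphic to their cohomology. By \eqref{fibre}, the fibre of $\Phi(N)$ at $I_\mu$ is an iterated extension of complexes
\begin{equation}\label{filter}
\Phi(N_k)|_{I_\mu}\quad\text{with $y$-degrees in }[k,\,k+\eta_\mu].
\end{equation}

\begin{proposition}\label{detect}
If $\lambda$ is a maximal type of $H^*(N)$, then $I_\lambda\in\supp\Phi(N)$.
\end{proposition}

\begin{proof}
Let $k$ be least such that $\lambda$ is a type of $H^*(N_k)$, and consider $y$-degree $k$ in \eqref{filter} with $\mu=\lambda$. The pieces $N_j$ with $j<k$ contribute nothing by the first part of Lemma \ref{top}. Those with $j>k$ contribute nothing for degree reasons. The piece $N_k$ contributes nonzero cohomology by the second part of Lemma \ref{top}.
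\end{proof}

\subsection{The opposite triangularity}
We apply this to $K_\mu=\Phi^{-1}(\O_{I_\mu})$. We have
\begin{equation}\label{Kmu}
\Psi(K_\mu)\ =\ R\Hom(\cP,\O_{I_\mu})\ =\ R_\mu^*.
\end{equation}
This is an iterated extension of representations $V$ of $\fS_d$ killed by $\bx$ and $\by$. By \eqref{koszul}, $K_\mu$ is an iterated extension of shifts of the supermodules $\Cl_d\otimes\,V$. In particular its cohomology is finite dimensional. The support of $\O_{I_\mu}$ contains no point other than $I_\mu$, so Proposition \ref{detect} gives
\begin{equation}\label{Ktypes}
K_\mu\ne0\ \Longrightarrow\ \mu\text{ is the unique maximal type of }H^*(K_\mu).
\end{equation}
By (F3), $K_\mu\ne0$ if and only if $I_\mu$ is a singular point of $W^{-1}(0)$. By Lemma \ref{crit} this happens if and only if $\mu$ is strict.

\begin{proposition}\label{highest}
Let $M$ be an irreducible $\cS_d$-supermodule.
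\begin{enumerate}
\item $M$ has a unique maximal type $\lambda$, and $\lambda$ is strict.
\item If $\supp\Phi(M[\by])$ meets $L_\mu$ then $\mu\ge\lambda$.
\item $\supp\sfR(M)=\{I_\lambda\}$.
\end{enumerate}
Every strict partition of $d$ is the maximal type of some irreducible $M$.
\end{proposition}

\begin{proof}
Suppose the support of $\Phi(M[\by])$ meets $L_\mu$. By Lemma \ref{cells} it contains $I_\mu$. The cohomology of the fibre there is dual to
\begin{equation}\label{dual}
\Hom^*\!\big(\Phi(M[\by]),\O_{I_\mu}\big)\ =\ \Hom^*\!\big(M[\by],K_\mu\big)\ =\ \Hom_{\cS_d}\big(M,H^*(K_\mu)\big),
\end{equation}
where we sum over all degrees and both parities. So $M$ occurs in $H^*(K_\mu)$, up to parity. By \eqref{Ktypes}, $\mu$ is strict and every type of $M$ is $\le\mu$.

By Lemma \ref{top} this applies when $\mu$ is any maximal type of $M$. That proves (1), and then (2). For (3), the support of $\sfR(M)$ consists of points $I_\mu$ by Lemma \ref{crit}. They satisfy $\mu\ge\lambda$ by (2) and $\mu\le\lambda$ by Lemma \ref{top}, which also shows that $I_\lambda$ occurs. The last claim follows from \eqref{Ktypes}.
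\end{proof}

\subsection{Proof of Theorem \ref{main}}
Let $M,M'$ be irreducible, with maximal types $\lambda,\lambda'$. We claim that $\sfR$ induces isomorphisms
\begin{equation}\label{ff}
\Hom(M,M'[k])\ \cong\ \Hom\big(\sfR(M),\sfR(M')[k]\big).
\end{equation}
If $\lambda\ne\lambda'$ both sides vanish, by Proposition \ref{highest}. So let $\lambda=\lambda'$. By Theorem \ref{mckay} the left hand side is
$$
\Hom_{D^b(\cA_d)}\big(M[\by],M'[k]\big)\ =\ \Hom\big(\Phi(M[\by]),\Phi(M')[k]\big).
$$
We compute this by (F1). The sheaf $\Phi(M')$ is supported on $L_{\le\lambda}$, while $\Phi(M[\by])$ is contractible near $L_\mu$ for $\mu<\lambda$. So the cohomology sheaves of their $\mathcal Hom$ complex are supported on a closed subset of $H$ contained in $L_\lambda$, and we may restrict to $U_\lambda$.

There $\Phi(M')$ is a vector bundle on the affine variety $L_\lambda$, by Lemma \ref{iso}. Hence so is the $\mathcal Hom$ complex, and we need its sections of $y$-degree 0. Along $Z_\lambda$ the fibres of $\Phi(M[\by])$ have $y$-degrees $\ge0$ and those of $\Phi(M')$ have degree 0. So the fibres of $\mathcal Hom$ have degrees $\le0$. The functions on $L_\lambda$ which vanish on $Z_\lambda$ have degrees $<0$. Therefore restriction identifies the sections of degree 0 with
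$$
\Gamma\big(Z_\lambda,\ \mathcal Hom(\sfR(M),\sfR(M'))\big).
$$
This proves \eqref{ff}, so $\sfR$ is fully faithful.

It follows that $\sfR(M)$ is indecomposable. By \eqref{blocks} and Proposition \ref{highest} it is a shift of a spinor factorisation on $Z_\lambda$. Every strict $\lambda$ occurs, so $\sfR$ is essentially surjective.

In particular there is exactly one irreducible supermodule, up to parity, with any given strict maximal type $\lambda$. We call it $D^\lambda$; Corollary \ref{schur} shows that this is the usual labelling. \qed

\subsection{Proof of Theorem \ref{window}}
By \eqref{two} and Lemma \ref{iso}, $\Phi(D^\lambda)$ is supported on $L_{\le\lambda}$. By \eqref{fibre} it satisfies the bounds on degrees. By Proposition \ref{highest} its fibre at $I_\mu$ has cohomology in degree 0 if and only if $\mu=\lambda$.

By (H2), the part of $R_\mu$ of top $y$-degree is the dual of the part of degree 0, twisted by the sign representation $\Lambda^d\C^d$. So the degree $\eta_\mu$ part of \eqref{fibre} is dual, up to shift, to the fibre of $\sfR(M^*)$. Here $M^*$ is a supermodule through the anti-involution of $\cS_d$ which fixes the $c_i$ and inverts permutations. It is irreducible if $M$ is, and has the same types. So degree $\eta_\mu$ also occurs if and only if $\mu=\lambda$.

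Conversely let $E=\Phi(N)$ be a nonzero object satisfying the two conditions. The elementary symmetric functions of $\by$ vanish on $\supp E$, so by (F1) they act nilpotently on $E$, and hence on $N$. Thus $H^*(N)$ is finite dimensional. Let $a\le b$ be its least and greatest $y$-degrees. In \eqref{filter} only $N_a$ contributes to degree $a$, and we have just seen that it gives nonzero cohomology for some $\mu$. So $a\ge0$. Likewise only $N_b$ contributes to degree $b+\eta_\mu$, and it gives nonzero cohomology for some $\mu$. So $b\le0$. Hence $N$ is a direct sum of shifts of irreducible $\cS_d$-supermodules. \qed

\section{Fixed points and Macdonald polynomials}\label{points}

\begin{proof}[Proof of Theorem \ref{macd}]
The first two claims follow from \eqref{Ktypes} and the sentences around it. The Exts vanish because distinct points $I_\lambda$ are disjoint.

For the character we use \eqref{Kmu}. A composition factor $V$ of $R_\lambda^*$ of bidegree $(i,j)$ contributes $\Cl_d\otimes\,V$ to $K_\lambda$, in cohomological degree $i$ and $y$-degree $j$. As a representation of $\fS_d$ we have $\Cl_d=\Lambda^*\C^d$, and in plethystic notation
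$$
\sum_k(-\sft)^k\ch\big(\Lambda^k\C^d\otimes V\big)\ =\ (\ch V)[X(1-\sft)].
$$
So by (H2) the required character is the value at $\sft=-1$ of
$$
\widetilde H_\lambda\big[X(1-\sft);\,\sfq,\sft^{-1}\big]\ =\ \sft^{-n(\lambda)}J_\lambda(\sfq,\sft).
$$
This last equality is the definition of $\widetilde H_\lambda$ \cite{Ha1}.
\end{proof}

We recover the classical theorem of Schur and Sergeev \cite{Sch,Ser}.

\begin{corollary}\label{schur}
Up to parity, the irreducible $\cS_d$-supermodules are the $D^\lambda$ for $\lambda\vdash d$ strict. The supermodule $D^\lambda$ has an odd automorphism if and only if $\ell(\lambda)$ is odd, and
$$
\ch D^\lambda\ =\ 2^{-\lfloor\ell(\lambda)/2\rfloor}\,Q_\lambda,
$$
where $Q_\lambda$ is Schur's $Q$-function.
\end{corollary}

\begin{proof}
The first two claims follow from the equivalence $\sfR$ and \eqref{blocks}. The $y$-degree 0 part of \eqref{dual} is dual to the cohomology of the fibre of $\sfR(M)$. So by Proposition \ref{highest} only $D^\lambda$ occurs in $H^*(K_\lambda)_0$. Setting $\sfq=0$ in Theorem \ref{macd} shows that $\ch D^\lambda$ is proportional to $J_\lambda(0,-1)=Q_\lambda$ \cite{Mac}.

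The coefficient of the Schur function $s_\lambda$ in $Q_\lambda$ is $2^{\ell(\lambda)}$. By \eqref{line}, $\partial$ is linear on $Z_\lambda$ and makes $(D^\lambda)_\lambda$ a $\Cl_{\ell(\lambda)}$-supermodule. This is irreducible because $\sfR(D^\lambda)$ is indecomposable. So the coefficient of $s_\lambda$ in $\ch D^\lambda$ is $2^{\lceil\ell(\lambda)/2\rceil}$.
\end{proof}

\section{Links to quantum cohomology}\label{quantum}

Let $\pi\colon H\to\Sym^d\C^2$ be the Hilbert-Chow morphism. For $\mu\vdash d$ let $\Sym^\mu:=(\C^2)^{\ell(\mu)}/\Aut(\mu)$, with its finite map $\kappa_\mu$ to $\Sym^d\C^2$. This is the coarse space of the twisted sector of cycle type $\mu$. By \cite{GS,dCM} there is a canonical, hence $T$-equivariant, decomposition
\begin{equation}\label{decomp}
R\pi_*\Q\ \cong\ \bigoplus_{\mu\vdash d}\kappa_{\mu*}\Q\,[2\ell(\mu)-2d].
\end{equation}
After shifting by $2d$ the summands are pairwise nonisomorphic simple perverse sheaves. In $H_T^*(H)$ they give the Nakajima basis.

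Every rational curve in $H$ is contracted by $\pi$. So quantum multiplication by $\mathsf D$ is the sum of cup product and a power series in $q$ whose coefficients are correspondences in $H\times_{\Sym^d\C^2}H$. Such correspondences act on $R\pi_*\Q$ \cite{CG}. Since $W$ is pulled back from $\Sym^d\C^2$, they act on $\cH=H^*_T(H,W^{-1}(1))$. This defines the operator $\mathsf D\star$ on $\cH$.

\begin{proof}[Proof of Theorem \ref{qh}]
The pullback of $W$ to $(\C^2)^{\ell(\mu)}$ is $\sum\mu_iu_i^2$, where the $u_i$ are the $x$-coordinates. The cohomology relative to $W=1$ is a single copy of $\Q$ in degree $\ell(\mu)$. Exchanging two equal parts of $\mu$ is a reflection, so acts on it by $-1$. Thus the summand $\mu$ of \eqref{decomp} contributes nothing to $\cH$ unless $\mu$ is strict. If $\mu$ is strict it contributes a free module on one generator $v_\mu$, of degree $2d-\ell(\mu)$.

By Lemma \ref{crit}, $H^*(Z_\mu,W^{-1}(1))$ is also $\Q$ in degree $\ell(\mu)$ for strict $\mu$, and is zero otherwise. Let $\mathcal G$ be the pullback of $\kappa_{\lambda*}\Q$ to $Z_\mu$. Since $(\Sym^\lambda)^T=Z_\lambda$, it is the pushforward of $\Q$ from
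$$
F\ :=\ Z_\lambda\times_{\Sym^d\C}Z_\mu.
$$
The restriction of $v_\lambda$ to $Z_\mu$ is obtained by applying an element of $\Ext^*(\mathcal G,\Q)[t]$ to a relative class of degree $\ell(\lambda)$ with coefficients in $\mathcal G$. So it vanishes unless
$$
\Ext^{\ell(\mu)-\ell(\lambda)}(\mathcal G,\Q)\ =\ H^{BM}_{\ell(\lambda)+\ell(\mu)}(F)
$$
is nonzero. Now $\dim_\C F\le\min(\ell(\lambda),\ell(\mu))$. If the lengths are equal and $\lambda\ne\mu$ then the inequality is strict, because $Z_\lambda$ and $Z_\mu$ have different images in $\Sym^d\C$. So the group vanishes for all $\mu\ne\lambda$.

By the localisation theorem, $v_\lambda$ is therefore an eigenvector for cup product with $\mathsf D$. Its eigenvalue is $\mathsf D|_{I_\lambda}=-t\sum_i\binom{\lambda_i}2$, which is the value of \eqref{eigen} at $q=0$.

In positive curve classes the two-pointed virtual cycle is $t$ times a reduced cycle of dimension $2d$ \cite{OP}. The reduced cycle defines a degree 0 endomorphism of $R\pi_*\Q$, so it acts on each summand of \eqref{decomp} by a scalar. We may read these scalars from the action on $H^*_T(H)$. There \cite[Theorem 1]{OP} shows that $\mathsf D\star-\mathsf D\cup$ multiplies the Nakajima class of $\lambda$ by
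$$
\frac t2\sum_i\lambda_i^2\left(\frac{Q^{\lambda_i}+1}{Q^{\lambda_i}-1}+1\right)-\frac{dt}2\left(\frac{Q+1}{Q-1}+1\right).
$$
Adding the classical eigenvalue gives \eqref{eigen}.
\end{proof}

\begin{remark}
The eigenvector $v_\lambda$ is independent of $q$. On the Hilbert scheme it belongs to the thickening $I_\lambda$, and on the orbifold it belongs to the permutations of cycle type $\lambda$. This agrees with a theorem of Schur \cite{Sch}. According to parity, $\lambda$ labels a pair of spin characters of either the symmetric or the alternating group, and the two differ exactly on cycle type $\lambda$.
\end{remark}

\end{document}
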